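# Projective regularity without absoluteness

Claude

*Autonomous unpublished manuscript*

**Abstract.** From one inaccessible cardinal we construct a model of ZFC in which every set of reals in $L(\mathbb R)$ is Lebesgue measurable and has the Baire, perfect set and Ramsey properties, while $\Sigma^1_4$–absoluteness fails for Cohen, random, Hechler, Amoeba and Mathias forcing. In its $L(\mathbb R)$, a $\Pi^1_2$ relation with nonempty sections has no uniformization on any non-null or non-meager set. Thus the regularity clauses of Solovay's theorem do not imply its uniformization clause. The hypothesis and the complexity are optimal.

## Introduction

We ask how much forcing absoluteness can be recovered from the regularity of sets of reals. Following Judah [Ju], call $V$ *$\Sigma^1_n$–$\mathbb P$–absolute* if $V$ and $V^{\mathbb P}$ satisfy the same $\Sigma^1_n$ sentences with parameters in $V$. At the bottom of the projective hierarchy the two subjects coincide. For Amoeba forcing $\mathbb A$, Judah proved

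$(*)\qquad$ *all $\Sigma^1_2$ sets are measurable $\iff$ $V$ is $\Sigma^1_3$–$\mathbb A$–absolute.*

Similar equivalences hold for Cohen and random forcing [Ba] and for many other p.o.s [Ik]. One level higher, Brendle [Br] showed

$(**)\qquad$ *$V$ is $\Sigma^1_4$–$\mathbb A$–absolute $\Longrightarrow$ all $\Sigma^1_3$ sets are measurable and have the Baire property,*

and asked whether $\Sigma^1_3$–measurability gives back $\Sigma^1_4$–$\mathbb A$–absoluteness. It does not: from a Mahlo cardinal, Friedman and Schrittesser [FS] obtained a model in which all projective sets are measurable and a $\Delta^1_3$ set lacks the Baire property. In that model, however, absoluteness fails because a second regularity property fails. The problem behind Brendle's question remains. *Do the classical regularity properties, assumed together and for all projective sets, yield $\Sigma^1_4$–absoluteness, at least for Cohen or random forcing?*

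The problem has an older form. Besides measurability, the Baire property and the perfect set property, Solovay's theorem [So, Theorem 1] asserts that every relation with nonempty sections can be uniformized on a conull set and on a comeager set. Müller and Schlicht [MS] showed that such uniformization for $\Sigma^1_n$ relations is equivalent to $\Sigma^1_n$ regularity *together with* $\Sigma^1_{n+1}$–absoluteness for the associated forcing. Likewise, Schrittesser and Törnquist [ST] assume a uniformization principle alongside the Ramsey property. To our knowledge it was not known whether these additional principles follow from regularity.

We show that they do not (Theorems 3 and 4 in § 3). Relative to an inaccessible, all sets in $L(\mathbb R)$ can have all four regularity properties, and be regular for every Souslin ccc ideal, while $\Pi^1_2$ uniformization fails on all non-null and all non-meager sets. One $\Sigma^1_4$ sentence then violates absoluteness for every Souslin ccc p.o. that adds a Cohen or a random real.

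In § 1 we build a family of Jensen codings spread continuously over the points of $2^\omega$. Its value at $x$ provides a witness for $x$. In § 2 we keep only reals that depend on a very small compact part of this family, and show that they form a model with Solovay's regularity properties. In § 3 we show that such a real cannot provide witnesses for reals generic over it.

The coding is a variant of Jensen's [BJW]. It uses Skolem hulls in the manner of Friedman [Fr 1], and David's trick [Da], [Fr 2]. Coding was combined with homogeneity in [FS] by a different method, based on Shelah's amalgamation [Sh]. Lemma 12 is related to Hamkins' work on fresh sets [Ha].

**Notation.** Reals are elements of $2^\omega$, identified with subsets of $\omega$, and $a\oplus b$ is their join. $ZF^-$ is $ZF$ without the power set axiom. For forcing we refer to [Je]. We use the following facts.

- Mathias forcing has pure decision. Infinite subsets and finite modifications of a Mathias real over $M$ are Mathias over $M$ [Ma].
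- If a Souslin ccc p.o. is coded in an inner model $M$, its generics over $V$ restrict to generics over $M$ [JS].

## § 1. The coding component

We work in $L$. Let $\kappa$ be the least inaccessible. A *level* is an uncountable cardinal below $\kappa$. Throughout the paper, levels and cardinal successors are those of $L$ unless we say otherwise.

**Definition.** Let $x$ be a real in an outer model. A set $c\subseteq\lambda^+$ is *$x$–fresh* if

- $c$ is unbounded in $\lambda^+$;
- $c\cap\xi\in L[x]$ for all $\xi<\lambda^+$;
- for every constructible $h:\lambda^+\to\lambda^+$ there is $\xi$ with $c\cap(\xi,h(\xi))=\emptyset$.

Let $\Theta(x,\mu)$ say: whenever $\lambda\geq\mu$ is a successor cardinal of $L$, $\lambda^+$ exists in $L$, and no cardinal $\leq\lambda$ is inaccessible in $L$, there is an $x$–fresh subset of $\lambda^+$. Let $\psi(x,y)$ be the $\Pi^1_2$ formula

*every countable transitive model of $ZF^-$ containing $x$ and $y$ satisfies $\Theta(x,\omega)$.*

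**Theorem 1.** *There are p.o.s $\mathbb J_\nu(U)\subseteq L_\kappa$, for successor levels $\nu$ and clopen $U\subseteq2^\omega$, with the following properties. Write $\mathbb J_\nu=\mathbb J_\nu(2^\omega)$.*

*(a) $\mathbb J_\nu(U)$ adds no $\nu$–sequences of ordinals, and $\mathbb J_\nu(\emptyset)$ is trivial.*

*(b) For successor levels $\lambda>\nu$ there is a projection $p\mapsto p^\lambda$ onto $\mathbb J_\lambda(U)$. Its quotient is equivalent to a $\lambda$–linked p.o. of size $\leq\lambda^+$. For each $p$, the condition $p^\lambda$ is trivial for all large $\lambda$.*

*(c) If $U$ is the disjoint union of clopen sets $U_0,U_1$, then $\mathbb J_\nu(U)$ embeds densely into $\mathbb J_\nu(U_0)\times\mathbb J_\nu(U_1)$. A recursive homeomorphism $U\to U'$ induces an isomorphism $\mathbb J_\nu(U)\to\mathbb J_\nu(U')$. These maps commute with each other and with the projections.*

*(d) Let $K$ be $\mathbb J_{\omega_1}$–generic and let $x$ be a real in an outer model. There is $t^x\subseteq L_{\omega_2}$ that belongs to $L[K{\restriction}U][x]$ for every clopen $U\ni x$, and such that $\psi(x,y)$ holds for every real $y$ coding $(L_{\omega_2},t^x)$.*

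Here $K{\restriction}U$ and $K^\lambda$ denote the induced generics. By (a) and (b), $\kappa$ stays inaccessible in $L[K]$, and $\lambda^+$ stays regular for every successor level $\lambda$. We construct $\mathbb J_\nu$ first.

For a limit ordinal $\theta$, let $H^\theta(X)$ be the set of elements $\Sigma_1$–definable in $L_\theta$ from parameters in $X$. It is $\Sigma_1$–elementary in $L_\theta$ and collapses to some $L_\beta$. It grows with $\theta$ and with $X$, and is continuous at limits in both.

An *index of level $\mu$* is a limit ordinal $\beta\in[\mu,\mu^+)$ such that $L_\beta=H^\beta(\mu\cup\{q\})$ for some $q\in L_\beta$. The least one is $\mu$. A *cell* with index $\beta$ is a pair $(\beta,u)$ with $u\in L_\beta$. Note that

(1) if $\beta$ is an index of level $\mu$ and $\gamma>\beta$, then $L_\gamma$ contains a map from $\mu$ onto $\beta$.

Suppose $\mu$ is a limit level, and take the least $q$ as above. For a level $\eta<\mu$, let $L_{\beta_\eta}$ be the collapse of $H^\beta(\eta\cup\{q\})$. Then $\beta_\eta$ is an index of level $\eta$. For large $\eta$, a cell $d=(\beta,u)$ gives a cell $d_\eta=(\beta_\eta,\bar u)$, where $\bar u$ is the collapse of $u$. Any other choice of $q$ gives the same objects for large $\eta$, and $\mu_\eta=\eta$ for large $\eta$. Moreover

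(2) if $\beta<\beta'$, then $\beta_\eta<\beta'_\eta$ for all large $\eta<\mu$,

because the hull taken in $L_{\beta'}$ eventually contains $\beta$ and $q$.

For a cell $e$ of level $\mu^+$, let $b_e$ be the $<_L$–least subset of $\mu^+$ that codes $e$ and has minimum $1$. Let $B_e$ consist of the cells $(\beta,u)$ of level $\mu$ such that $\mu$ has a successor $\alpha$ in $L_\beta$ and $u=b_e\cap\alpha$. Such a $u$ is never an ordinal.

**Definition.** A condition in $\mathbb J_\nu$ is a triple $p=(s,\delta,F)$ satisfying (C1)–(C4) for all levels $\mu\geq\nu$.

**(C1)** $\delta(\mu)$ is an index of level $\mu$, and $F(\mu)$ is a set of at most $\mu$ cells of level $\mu^+$ with index below $\delta(\mu^+)$. For all large $\mu<\kappa$, $p$ is *trivial at $\mu$*: $\delta(\mu)=\mu$ and $F(\mu)=\emptyset$.

**(C2)** If $\mu$ is a limit level, then $\delta(\eta)=\delta(\mu)_\eta$ for all large $\eta<\mu$.

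**(C3)** If $\mu$ is a successor level, $s$ assigns a clopen subset of $2^\omega$ to every cell of level $\mu$. The value is $\emptyset$ if the index is $\geq\delta(\mu)$.

For a cell $d$ of limit level $\mu$, an assertion such as $x\in s(d)$, $s(d)=C$ or $s(d)\subseteq C$ means that it holds of $s(d_\eta)$ for all large successor levels $\eta<\mu$.

**(C4)** The following holds in every outer model. Suppose $A$ is a transitive model of $ZF^-$, the ordinal $\alpha=(\mu^+)^{L^A}$ exists, and $\alpha\leq\delta(\mu)$. Suppose $A$ contains a real $x$ and the set of cells $d$ of level $\mu$ and index $<\alpha$ with $x\in s(d)$. Then $A\models\Theta(x,\mu)$.

Put $q\leq p$ if

- $\delta^q(\mu)\geq\delta^p(\mu)$ and $F^q(\mu)\supseteq F^p(\mu)$ for all $\mu$;
- $s^q$ agrees with $s^p$ on cells of successor level $\mu$ and index below $\delta^p(\mu)$;
- $s^q(d)\subseteq s^p(e)$ whenever $e\in F^p(\mu)$ and $d\in B_e$ has index $\geq\delta^p(\mu)$.

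By (2) and (C2), at limit levels too the values are empty from $\delta(\mu)$ on, and values below $\delta(\mu)$ are unchanged by extensions. Hence $\leq$ is a partial order. We identify a condition with its nontrivial part, an element of $L_\kappa$.

By (1), a model $A$ as in (C4) has height at most $\delta(\mu)$. So once $\mu^+$ is collapsed, the existence of a counterexample is $\Sigma^1_1$ in a code for the data at levels $\leq\mu$. Therefore (C4) holds at $\mu$ iff $\mathrm{Col}(\omega,\mu^+)$ forces it, and $\mathbb J_\nu$ is definable in $L_\kappa$. For the same reason, conditions computed in a transitive collapse of an elementary submodel of $L_\kappa$ satisfy (C4) in every outer model.

A *task* is a tuple $(\lambda,\xi,e,h)$, where $\lambda\geq\nu$ is a level, $\xi<\lambda^+$, $e$ is a cell of level $\lambda^+$, and $h:\lambda^+\to\lambda^+$. A condition *meets* it if $e\in F(\lambda)$ and there is an index $\beta>\xi$ of level $\lambda$, with $\beta,h(\beta)<\delta(\lambda)$, such that

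- $s(d)=s(e)$ for a cell $d\in B_e$ with index $\beta$;
- $s(\beta,0)=2^\omega$;
- $s$ is empty on all cells with index in $(\beta,h(\beta))$.

Meeting a task is preserved by extensions.

Given a limit ordinal $\theta>\kappa$ and a finite tuple $a\in L_\theta$ that includes $\kappa$ and $\nu$, put $M(\mu)=H^\theta(\mu\cup\{a\})$. Let $\pi_\mu:M(\mu)\to L_{\chi(\mu)}$ be the collapse. We call $M$ a *hull system*. Each $\chi(\mu)$ is an index. If $\mu$ is a limit level and $w\in M(\mu)$, then
$$(\chi(\mu),\pi_\mu(w))_\eta=(\chi(\eta),\pi_\eta(w))\quad\text{for all large }\eta<\mu .$$
We also have:

(3) if $\rho\in M(\nu)$ is a level and $\nu\leq\mu\leq\rho$, then $\mu\in M(\mu)$; hence $M(\mu)\cap\mu^+=\pi_\mu(\mu^+)<\chi(\mu)$.

Indeed, $M(\mu)\cap L_\kappa\prec L_\kappa$. If the least ordinal of $M(\mu)$ that is $\geq\mu$ were larger than $\mu$, it would be a regular limit cardinal below $\kappa$.

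**Lemma 1.** *Let $M,M'$ be hull systems with the same parameter $a$, taken in models $L_\theta,L_{\theta'}$ of $ZF^-$, with $\theta\in M'(\nu)$. Let $p,\rho\in M(\nu)$, where $\rho>\nu$ is a level and $p$ is trivial from $\rho$ on. Then there is $q\leq p$, trivial above $\rho$, such that*

- *$\delta^q(\mu)=\chi'(\mu)$ for $\nu\leq\mu\leq\rho$;*
- *for $\nu\leq\mu<\rho$, $F^q(\mu)$ is the set of cells of level $\mu^+$ in $M(\mu)$;*
- *$q$ meets every task of level $\lambda<\rho$ that lies in $M(\lambda)$.*

*Proof.* By (3), $\delta^p(\mu)<\chi(\mu)<\chi'(\mu)$ for $\nu\leq\mu\leq\rho$. Let $T\subseteq\kappa$ code, by Gödel pairing, the $\Sigma_1$ theory of $L_{\theta'}$ with parameters from $\kappa\cup\{a\}$. Thus $T\cap\mu$ codes a structure isomorphic to $L_{\chi'(\mu)}$.

We change $s^p$ in two steps, at all successor levels $\mu\in[\nu,\rho]$. First give the value $2^\omega$ to the cells $(\delta^p(\mu),\zeta)$ with $\zeta\in T\cap\mu$, and call the result $s'$. Put $Z(0)=2^\omega$, put $Z(b_e)=s'(e)$ for cells $e$ of successor level in $(\nu,\rho]$, and let $Z$ be empty elsewhere. Then set
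$$s^q(\chi(\mu),\pi_\mu(w))=Z(w)\qquad(w\in M(\mu)).$$
All other new values are empty. By (2) and (C2), the same description of the new values is correct at limit levels $\mu\leq\rho$.

Let $e\in M(\lambda)$ be a cell of level $\lambda^+$, where $\lambda<\rho$. Its index is below $\chi(\lambda^+)$, so $s^q(e)=s'(e)$. The only cell of $B_e$ that can have received a nonempty new value is $(\chi(\lambda),\pi_\lambda(b_e))$, and its value is $s^q(e)$. Since $F^p(\lambda)\subseteq M(\lambda)$, this gives the last clause of $q\leq p$. It also shows that $\beta=\chi(\lambda)$ meets the required tasks, because $h(\beta)\in M'(\lambda)\cap\lambda^+$.

Clauses (C1)–(C3) are clear. If $\alpha\leq\delta^p(\mu)$, then (C4) is inherited from $p$. If $\delta^p(\mu)<\alpha\leq\chi'(\mu)$, the model $A$ would contain $T\cap\mu$, and hence $L_{\chi'(\mu)}$. This is impossible, as its height is at most $\chi'(\mu)$. ∎

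**Lemma 2.** *Let $\bar L$ be $L$ or the collapse of some $M(\mu)$, with $\bar\kappa$ its version of $\kappa$. Let $\mu\geq\nu$ be a level of $\bar L$. Let $E$ be a directed set of conditions of $\bar L$ such that each task of $\bar L$ of level $\geq\mu$ is met by a member of $E$. For a real $x$, put*
$$t_\lambda=\{d\text{ of level }\lambda:\ x\in s^p(d)\text{ for some }p\in E\}.$$
*Suppose $A$ is a transitive model of $ZF^-$ with $L^A\subseteq\bar L$, $x,t_\mu\in A$, and $(\mu^+)^{L^A}=(\mu^+)^{\bar L}$. Then $A\models\Theta(x,\mu)$.*

*Proof.* The sets $t_\lambda$ obey two rules. A cell $e$ belongs to $t_{\lambda^+}$ iff the indices of the cells in $B_e\cap t_\lambda$ are unbounded in $\lambda^+$. One direction follows from the tasks, and the other from the last clause of the order. For limit $\lambda$, a cell $d$ belongs to $t_\lambda$ iff $d_\eta\in t_\eta$ for all large successor $\eta<\lambda$.

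Let $\lambda_0>\mu$ be the least cardinal of $L^A$ that equals $\bar\kappa$, or has no successor in $L^A$, or whose successor in $L^A$ is not a cardinal of $\bar L$. If there is none, let $\lambda_0$ be the height of $A$.

For $\mu\leq\lambda<\lambda_0$, the indices, the cells, the sets $B_e$ and the maps $d\mapsto d_\eta$ are the same in $L^A$ as in $\bar L$. So $A$ computes $t_\lambda$ by recursion. If $\lambda$ is a successor, the set of indices of cells in $t_\lambda$ is $x$–fresh in $A$. Its unboundedness and its gaps come from the tasks. Each proper initial segment is computed from $x$ and a member of $L_{\lambda^+}$.

It remains to see that $A\models\Theta(x,\lambda_0)$. This is vacuous unless $\lambda_0<\bar\kappa$ and $\alpha=(\lambda_0^+)^{L^A}<(\lambda_0^+)^{\bar L}$. In that case the same rules compute in $A$ the part of $t_{\lambda_0}$ with indices below $\alpha$. Apply (C4) to some $p\in E$ with $\delta^p(\lambda_0)\geq\alpha$. ∎

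**Lemma 3.** *The intersection of $\nu$ dense open subsets of $\mathbb J_\nu$ is dense.*

*Proof.* Given $p$ and dense open sets $D_i$ $(i<\nu)$, put $a=(\kappa,\nu,p,\langle D_i\rangle)$. Let $\theta_0$ be least with $a\in L_{\theta_0}\models ZF^-$. Let $\theta_{i+1}>\theta_i$ be least with $L_{\theta_{i+1}}\models ZF^-$, and take suprema at limits. Let $M_i$ and $\chi_i$ be the corresponding hull systems and indices.

We define a descending sequence $p_i=(s_i,\delta_i,F_i)$, $i\leq\nu$, with $p_0=p$. For $i<\nu$, the construction up to $p_i$ will be $\Sigma_1$–definable in $L_{\theta_{2i+1}}$ from $a$ and $i$. Thus $p_i\in M_{2i+1}(\nu)$.

Given $p_i$, let $\sigma_i\geq\nu$ be the least level from which on it is trivial. Let $\rho_i$ be the least level above $\sigma_i$ and above $M_{2i}(\sigma_i)\cap\kappa$. Apply the construction of Lemma 1 to $p_i,\rho_i,M_{2i+1},M_{2i+2}$. Let $p_{i+1}$ be the least member of $D_i$ below the result.

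At a limit $j\leq\nu$, put $\rho=\sup_{i<j}\rho_i$. Let $s_j$ take the eventual values of the $s_i$, and let $F_j(\mu)=\bigcup_{i<j}F_i(\mu)$. Let $\delta_j(\mu)=\chi_j(\mu)$ for $\nu\leq\mu\leq\rho$, and let $p_j$ be trivial above $\rho$.

For $\nu\leq\mu<\rho$ we have, by (3),
$$\alpha_\mu:=M_j(\mu)\cap\mu^+=\sup_{i<j}\delta_i(\mu).$$
This is the successor of $\mu$ in $L_{\chi_j(\mu)}$. By (1), no index lies in $[\alpha_\mu,\chi_j(\mu))$. So for each cell $d$ of level $\mu$, either $s_j(d)=s_i(d)$ for all large $i$, or the index of $d$ is $\geq\delta_j(\mu)$ and $s_j(d)=\emptyset$. Clauses (C1)–(C3), and the requirements for $p_j\leq p_i$, follow.

We check (C4). Since $M_j(\rho)\cap\kappa=\rho$, the collapse of $M_j(\rho)$ sends $\kappa$ to $\rho$. So $\rho$ is inaccessible in any $L^A$ considered at level $\rho$, and $\Theta(x,\rho)$ is vacuous.

Now let $\mu<\rho$. Then $L^A\subseteq L_{\chi_j(\mu)}$, so $\alpha\leq\alpha_\mu$. If $\alpha<\alpha_\mu$, use (C4) for some $p_i$. If $\alpha=\alpha_\mu$, let $\pi$ be the collapse of $M_j(\mu)$ and put $E=\{\pi(p_i):i<j\}$. Every task in $M_j(\mu)$ of level $\lambda\geq\mu$ lies in $M_{2i+1}(\lambda)$, with $\lambda<\rho_i$, for large $i$. It is therefore met by $p_{i+1}$. Also, $\pi$ fixes the part of $s_i$ at levels $\leq\mu$, so $t_\mu$ is the set mentioned in (C4). Lemma 2 gives $A\models\Theta(x,\mu)$.

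Finally, $p_\nu\in\bigcap_iD_i$. ∎

*Proof of Theorem 1.* Define $\mathbb J_\nu(U)$ with $U$ in place of $2^\omega$, both for the values of $s$ and for the reals $x$ in (C4). A recursive homeomorphism acts on values and preserves $L[x]$, so it induces an isomorphism. Splitting each value along $U_0,U_1$ identifies $\mathbb J_\nu(U)$ with the set of pairs having the same $\delta$ and $F$. These pairs are dense, since $\delta^q$ and $F^q$ in Lemma 1 depend only on $M,M',\rho$. For the same reason $\mathbb J_\nu(\emptyset)$ is directed. With Lemma 3, this proves (a) and (c).

For (b), let $p^\lambda$ be the restriction of $p$ to levels $\geq\lambda$. Replacing this part of $p$ by a stronger condition of $\mathbb J_\lambda(U)$ gives an extension of $p$. So the map is a projection, and conditions of the quotient with the same part below $\lambda$ are equivalent. There are at most $\lambda^+$ such parts. Conditions of the quotient with the same $s$ and $\delta$ below $\lambda$ are compatible, by taking unions of the sets $F(\mu)$. There are only $\lambda$ possibilities for these data.

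For (d), $K$ meets all tasks by Lemma 1. Let $t^x$ be the set $t_{\omega_1}$ of Lemma 2 for $E=K$. If $x\in U$, it depends only on $x$ and $K{\restriction}U$. A transitive model of $ZF^-$ containing $x$ and $y$ contains $t^x$ and $L_{\omega_2}$, so Lemma 2 applies to it. ∎

## § 2. The regularity component

Let $K$ be $\mathbb J_{\omega_1}$–generic over $L$, and let $G$ be $\mathrm{Col}(\omega,{<}\kappa)$–generic over $L[K]$. Put $\Omega=L[K][G]$. From now on $\lambda,\nu$ denote successor levels and $U$ denotes a clopen set. Write
$$W_{\lambda,U}=L[K^\lambda{\restriction}U],\qquad W_\lambda=L[K^\lambda].$$
Let $[K]$ be the set of all $K'\in\Omega$ that are generic over $L$ for some $\mathbb J_\nu$ and satisfy $K'^\lambda=K^\lambda$ for some $\lambda$.

A *small extension* is a generic extension, formed inside $\Omega$, by a p.o. of size $<\kappa$. We freely use the product lemma and the intermediate model theorem. By [So], each real of $\Omega$ lies in a small extension of $W_\lambda$, and $\Omega$ is a $\mathrm{Col}(\omega,{<}\kappa)$–extension of every such model. Homogeneity of the collapse then gives the following.

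$(\dagger)$ Let $N$ be a small extension of $W_\lambda$, and $N'$ a small extension of $N$. A statement with parameters in $N$ that is true in $\Omega$ of some real is also true of a real $z$ such that $N[z]$ and $N'$ are mutually generic over $N$.

**Lemma 4.** *Let $N$ be a small extension of $W_{\nu,U}$. For all large $\lambda$, $N$ is a small $\lambda^+$–cc extension of $W_{\lambda,U}$, and $K^\lambda{\restriction}U^c$ is generic over $N$.*

*Proof.* By Theorem 1(b), for large $\lambda$ the model $N$ is an extension of $W_{\lambda,U}$ by a small $\lambda$–linked p.o. Its antichains in $W_\lambda$ have size at most $\lambda$, so they lie in $W_{\lambda,U}$ by Theorem 1(a). Hence its generic is generic over $W_\lambda$. Apply the product lemma. ∎

**Lemma 5.** *For each formula $\varphi$ there is a formula $\varphi^*$, independent of $K$, such that for every small extension $N$ of $W_{\nu,U}$ and every $z\in N$,*
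$$\Omega\models\varphi(z,[K])\iff N\models\varphi^*(z,K^\nu{\restriction}U).$$
*In particular, $N$ contains every real definable in $\Omega$ from $[K]$ and members of $N$.*

*Proof.* For large $\lambda$, $\Omega$ is an extension of $N$ by $\mathbb J_\lambda(U^c)\times\mathrm{Col}(\omega,{<}\kappa)$, and $[K]$ has a canonical name. If $\varphi$ holds, it is forced by a condition $(p,1)$.

Suppose $\lambda'>\lambda$ is so large that $p^{\lambda'}$ is trivial. The Lévy collapse absorbs the quotient from Theorem 1(b). So every extension by $\mathbb J_{\lambda'}(U^c)\times\mathrm{Col}(\omega,{<}\kappa)$ can be rewritten as an extension by the first forcing, with $p$ in the generic and with the same $[K]$. Thus the trivial condition of the second forcing forces $\varphi$.

The same applies to $\neg\varphi$. Let $\varphi^*$ say that $\varphi$ is forced for all large $\lambda'$. ∎

We need a canonical description of generic reals. Let $M=L[a]$ for a real $a$, possibly $a=0$, and let $N\supseteq M$ have the same $\lambda$–sequences of ordinals as $M$. Consider the infinitary propositional formulas in $L_{\lambda^+}[a]$ about the digits of a real. Suppose that $z$ lies in a $\lambda^+$–cc extension of $N$, with name $\tau$. Let $Q\in N$ be the set of formulas whose Boolean value at $\tau$ is nonzero.

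By the chain condition, these values form a complete subalgebra. Order $Q$ by $\varphi\leq\chi$ iff $\varphi\wedge\neg\chi\notin Q$. Then $Q$ is a small p.o., each of its generic filters is the set of formulas true of a unique real, and $z$ is such a real. Call $Q$ a *presentation of $z$ over $N$*. If $\varphi$ is true of $z$, then $Q{\restriction}\varphi=\{\chi:\varphi\wedge\chi\in Q\}$ is again a presentation.

**(P1)** Every $\lambda$–sequence of ordinals in $N[z]$ lies in $M[z]$. Indeed, it has a name built from $\lambda$ formulas and ordinals, and this name lies in $M$.

**(P2)** Suppose $Q_0,Q_1$ are presentations of $z$ over models between $M$ and $N$, and $z$ is generic over $N$ for both. Then $Q_0{\restriction}\varphi=Q_1{\restriction}\varphi$ for some $\varphi$ true of $z$. Indeed, choose $\varphi$ forcing over $N$, in each of the two p.o.s, that the generic real is also generic for the other.

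**Definition.** A real $a\in\Omega$ is *$U$–generic* if it lies in a small extension of $W_{\lambda,U}$ for some $\lambda$. Let $\mathcal U(a)$ be the set of such $U$, and put $\operatorname{supp}(a)=\bigcap\mathcal U(a)$. Call $a$ *good* if $\operatorname{supp}(a)$ is null for every Borel probability measure on $2^\omega$ coded in $L$.

These notions depend only on $[K]$. The support of a good real contains no constructible point, and hence is nowhere dense.

**Lemma 6.** *For each real $a$, all large $\lambda$ are **adequate** for $a$ in the following sense.*

*(i) For $U\in\mathcal U(a)$, the model $W_{\lambda,U}[a]$ is a small $\lambda^+$–cc extension of $W_{\lambda,U}$, and $K^\lambda{\restriction}U^c$ is generic over it.*

*(ii) Every $\lambda$–sequence of ordinals in $W_\lambda[a]$ lies in $L[a]$.*

*Moreover, $\mathcal U(a)\in L[a]$, and $a$ is $U$–generic iff $\operatorname{supp}(a)\subseteq U$.*

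*Proof.* There are only countably many clopen sets, and $\kappa=\omega_1^\Omega$. So (i) follows from Lemma 4, and (ii) from (P1). By Lemma 5 and (ii), $\mathcal U(a)\in L[a]$.

By (i), $\mathcal U(a)$ is closed upwards. Given $U,U'\in\mathcal U(a)$, take presentations of $a$ over $W_{\lambda,U}$ and $W_{\lambda,U'}$. By (i), $a$ is generic over $W_\lambda$ for both. By (P2) they have a common restriction, which lies in $W_{\lambda,U\cap U'}$ by mutual genericity. So $U\cap U'\in\mathcal U(a)$. Compactness finishes the proof. ∎

Let $\mathcal P$ be the set of good reals, where $b$ is stronger than $a$ if $a\in L[b]$. Let $\Gamma$ be $\mathcal P$–generic over $\Omega$, and put
$$\mathcal N=L(\Gamma).$$
Every real constructible from a good real is good, so $\Gamma$ is closed under joins and relative constructibility. We write $a\Vdash\varphi$ if $a$ forces that $L(\Gamma)\models\varphi$. This is a statement in $\Omega$ about $a$ and $[K]$.

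**Lemma 7.** *Let $a$ be good.*

*(i) If $b$ is a real in a small extension of $L[a]$, then $\mathcal U(a\oplus b)=\mathcal U(a)$.*

*(ii) $a$ decides every sentence about $L(\Gamma)$ whose parameters are $\Gamma$, ordinals and reals of $L[a]$.*

*Proof.* (i) Take $\lambda$ adequate for $a$ and at least the size of the p.o. Its generic is generic over $W_\lambda[a]$ by Lemma 6(ii), and hence over each $W_{\lambda,U}[a]$.

(ii) Suppose that $a_1,a_2$ are stronger than $a$ and decide the sentence oppositely. Take $\lambda$ adequate for all three, and put $N=W_\lambda[a]$ and $N_U=W_{\lambda,U}[a]$. By $(\dagger)$ we may assume that $N[a_1]$ and $N[a_2]$ are mutually generic over $N$.

For $U\in\mathcal U(a_1)\cap\mathcal U(a_2)$, write $N_U[a_i]=N_U[H_i]$ with $H_i$ generic for a small p.o. By Lemma 6(i), $H_i$ is generic over $N$, and $N[H_i]=N[a_i]$. So $H_1\times H_2$ is generic over $N$, and hence over $N_U$. This shows
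$$\operatorname{supp}(a_1\oplus a_2)\subseteq\operatorname{supp}(a_1)\cup\operatorname{supp}(a_2).$$
Thus $a_1\oplus a_2$ is a common extension, a contradiction. ∎

Say that an element of $\mathcal N$ is *definable from $a$* if it is definable in $\mathcal N$ from $a$, $\Gamma$ and ordinals. Every element is definable from some $a\in\Gamma$. Lemmas 7(ii), 5 and 6(ii) give:

(4) every real of $\mathcal N$ that is definable from $a\in\Gamma$ lies in $L[a]$.

Hence $\Gamma$ is the set of reals of $\mathcal N$. For $a\in\Gamma$, the cardinal $\kappa$ is inaccessible in $L[a]$. By Lemma 7(i) and density, every member of $L_\kappa[a]$ is countable in $\mathcal N$. So $\omega_1^{\mathcal N}=\kappa$.

**Theorem 2.** *$\mathcal N$ satisfies $ZF+DC+V=L(\mathbb R)$. In $\mathcal N$, every set of reals is Lebesgue measurable and has the Baire, perfect set and Ramsey properties.*

We prove three lemmas first.

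**Lemma 8.** *Let $A\subseteq2^\omega$ be definable from $a\in\Gamma$. Let $Q\in L[a]$ be a small p.o., and $\tau\in L[a]$ a $Q$–name for a real. There is $Q^+\subseteq Q$ in $L[a]$ such that, for every $g\in\mathcal N$ that is $Q$–generic over $L[a]$, we have $\tau^g\in A$ iff $g$ meets $Q^+$.*

*Proof.* Take $\lambda\geq|Q|$ adequate for $a$. Each such $g$ lies in $\Omega$ and is generic over $W_\lambda[a]$. By Lemma 7, $\tau^g\in A$ iff $a\oplus\tau^g\Vdash\tau^g\in A$. By Lemma 5, the latter is expressible in $W_\lambda[a][g]$. Let $Q^+$ be the set of conditions forcing it over $W_\lambda[a]$. It lies in $L[a]$ by Lemma 6(ii). ∎

**Lemma 9.** *$\mathcal N\models DC$.*

*Proof.* In $L(\mathbb R)$ it suffices to treat relations on reals. Let $R$ be definable from $a\in\Gamma$, and suppose $a\Vdash\forall x\,\exists y\,R(x,y)$. We may assume that $L[a]$ contains a starting point $x_0$ and an enumeration $\langle m_k:k<\omega\rangle$ of the probability measures coded in $L$.

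A *state* is a triple $(b,x,U)$ such that $b$ is good and $U$–generic, $a,x\in L[b]$, and $U\neq\emptyset$. An *$n$–successor* of it is a state $(b',x',U')$ such that
$$b\in L[b'],\qquad b'\Vdash R(x,x'),\qquad U'\subseteq U,\qquad m_k(U')<2^{-n}\ \ (k\leq n).$$

*Claim. Every state has an $n$–successor.*

There are a good $b'$ stronger than $b$ and a real $x'\in L[b']$ with $b'\Vdash R(x,x')$. It suffices to arrange $\operatorname{supp}(b')\subseteq U$, since a suitable $U'$ then exists by goodness. Assume $U\neq2^\omega$.

Supports of good reals are nowhere dense. So we can choose a clopen $U^-$ with $\operatorname{supp}(b)\subseteq U^-\subsetneq U$, and a nonempty clopen $Y\subseteq U^c$ disjoint from $\operatorname{supp}(b')$. Let $h$ be a recursive homeomorphism of $2^\omega$ that is the identity on $U^-$ and maps $Y$ onto $U^c$.

The generic $hK$ satisfies $L[hK]=L[K]$ and $(hK){\restriction}U^-=K{\restriction}U^-$. Supports relative to $hK$ are the $h$–images of supports relative to $K$. So the good reals and the relation $\Vdash$ are unchanged, and the support of $b'$ relative to $hK$ lies in $U$. The existence of such $b'$ and $x'$ is a statement about $[hK]$ with parameters in $L[b]$. As $b$ is $U^-$–generic, Lemma 5 shows that it also holds for $[K]$. This proves the claim.

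We now define states $(b_n,x_n,U_n)$ and ordinals $\gamma_n<\kappa$ with $b_n\in L[K][G{\restriction}\gamma_n]$. Start with $(a,x_0,2^\omega)$ and any suitable $\gamma_0$. At stage $n$, let $\lambda_n$ be least above the earlier $\lambda_k$ such that $W_{\lambda_n,U_n}[b_n]$ is a small extension of $W_{\lambda_n,U_n}$. For $\gamma_n<\gamma<\kappa$, put
$$N_n(\gamma)=W_{\lambda_n,U_n}[b_n]\big[G{\restriction}[\gamma_n,\gamma)\big].$$
This too is a small extension of $W_{\lambda_n,U_n}$.

For large $\gamma$ it contains an $n$–successor of $(b_n,x_n,U_n)$. Indeed, by the claim there is one in a small extension of $N'=W_{\lambda,U_n}[b_n]$, for some large $\lambda\geq\lambda_n$. By Lemma 5, a small p.o. of $N'$ forces the existence of an object satisfying the corresponding formula $\varphi^*$. For large $\gamma$, $N_n(\gamma)$ contains an $N'$–generic filter for this p.o. Apply Lemma 5 again.

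Let $\gamma_{n+1}$ be the least such $\gamma$. Choose the least $n$–successor in the wellorder of $N_n(\gamma_{n+1})$ defined from its displayed generators.

Let $b$ code the sequence of states, and put $\gamma=\sup_n\gamma_n<\kappa$. For each $n$, the recursion from stage $n$ on is definable in $\Omega$ from $[K]$ and members of $N_n(\gamma)$. The earlier states lie in $L[b_n]$. So $b\in N_n(\gamma)$ by Lemma 5. Thus $b$ is $U_n$–generic for every $n$, and is therefore good. It forces that $\langle x_n\rangle$ is an $R$–chain. By Lemma 7(ii), $a$ forces that an $R$–chain starting at $x_0$ exists. ∎

**Lemma 10.** *In $\mathcal N$, every uncountable set of reals has a perfect subset.*

*Proof.* Let $A$ be uncountable and definable from $a\in\Gamma$. Choose $x\in A\setminus L[a]$, and $\lambda$ adequate for $a$ and $a\oplus x$. Put $N=W_\lambda[a]$ and $N_U=W_{\lambda,U}[a]$. Then $x\notin N$.

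Take a presentation $Q$ of $x$ over $N$, with $M=L[a]$. After restricting $Q$, we may assume that every $z\in\Omega$ that is $Q$–generic over $N$ has these properties: $z\notin N$; $a\oplus z$ is good and forces $z\in A$; and $\lambda$ is adequate for $a\oplus z$.

Call $\varphi\in Q$ *$U$–local* if $U\in\mathcal U(a)$ and $Q{\restriction}\varphi\in N_U$. This persists when $\varphi$ is strengthened or $U$ is enlarged. Fix a probability measure $m$ coded in $L$, and $\varepsilon>0$. *The formulas that are $U$–local for some $U$ with $m(U)<\varepsilon$ are dense in $Q$.* To see this, take a generic $z$ satisfying a given formula, and choose $U\in\mathcal U(a\oplus z)$ with $m(U)<\varepsilon$. By Lemma 6(i), $z$ has a presentation over $N_U$ for which it is generic over $N$. Now apply (P2).

Let $\mathbb T\in N$ consist of the functions $f$ from a nonempty subset of some $2^n$ into $Q$ such that $f(\sigma)$ forces the generic real to extend $\sigma$. For $f$ on $2^n$ and $f'$ on $2^{n'}$, put $f'\leq f$ if
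$$n'\geq n,\qquad \operatorname{dom}f=\{\sigma{\restriction}n:\sigma\in\operatorname{dom}f'\},\qquad f'(\sigma)\leq f(\sigma{\restriction}n)\ \text{ for all }\sigma\in\operatorname{dom}f'.$$
Choose in $\Omega$ a $\mathbb T$–generic filter over $N$. Let $P$ be the closed set determined by the domains of its members, identified with its tree.

The set $P$ is perfect because $Q$ forces its real to be new. For each dense open $D\subseteq Q$ in $N$, the conditions with all values in $D$ are dense in $\mathbb T$. So every point of $P$ is $Q$–generic over $N$.

For each $m$ and $\varepsilon$, the filter contains an $f$ whose values are all $U$–local for a single $U$ with $m(U)<\varepsilon$. Below $f$, the conditions whose values have the form $f(\sigma)\wedge\chi$ are dense. They form a small p.o. in $N_U$, and its generic computes $P$. Hence $a\oplus P$ is $U$–generic. It follows that $a\oplus P$ is good.

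If $b$ is stronger than $a\oplus P$ and $z\in P\cap L[b]$, then $a\oplus z$ forces $z\in A$, and so does $b$. Thus $a\oplus P\Vdash P\subseteq A$. By Lemma 7(ii), $a$ forces that $A$ has a perfect subset. ∎

*Proof of Theorem 2.* Only measurability, the Baire property and the Ramsey property remain. Let $A$ be definable from $a\in\Gamma$. In $\mathcal N$, almost every real is random over $L[a]$. Lemma 8 for the random algebra of $L[a]$ gives a Borel set that agrees with $A$ on these reals. Cohen forcing gives the Baire property in the same way.

For the Ramsey property, apply Lemma 8 to the Mathias forcing of $L[a]$. By pure decision, some condition $(\emptyset,B)$ decides whether the generic meets $Q^+$. Choose a Mathias real $m\subseteq B$ over $L[a]$ in $\mathcal N$. All its infinite subsets are Mathias over $L[a]$, so $[m]^\omega$ is contained in $A$ or disjoint from it. ∎

## § 3. The projective part

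Define a lightface $\Pi^1_2$ relation by
$$(x,y)\in S\iff\psi(x,y)\ \text{ or }\ y\text{ codes an ordinal }\alpha\text{ with }x\in L_\alpha .$$

**Theorem 3.** *If $ZFC$ with an inaccessible is consistent, then so is $ZF+DC+V=L(\mathbb R)$ together with the following.*

*(i) Every set of reals is Lebesgue measurable and has the Baire, perfect set and Ramsey properties.*

*(ii) Every section $S_x$ is nonempty, but $S$ has no uniformization on any non-null set or on any non-meager set.*

*(iii) For some infinite $A\subseteq\omega$, there is no infinite $B\subseteq A$ such that $S$ has a uniformization on $[B]^\omega$.*

**Theorem 4.** *If $ZFC$ with an inaccessible is consistent, then so is $ZFC$ together with the following.*

*(i) Every set of reals in $L(\mathbb R)$ has the four properties of Theorem 3(i).*

*(ii) For every Souslin ccc p.o. and every name $\dot r$ for a real, each set of reals in $L(\mathbb R)$ is Borel modulo the $\sigma$–ideal generated by the Borel sets $B$ with $\Vdash\dot r\notin B$.*

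*(iii) $\Sigma^1_4$–absoluteness fails for Mathias forcing and for every Souslin ccc p.o. that adds a Cohen or a random real. In particular, it fails for Cohen, random, Hechler and Amoeba forcing.*

The inaccessible is necessary, since measurability of all $\Sigma^1_3$ sets makes $\omega_1$ inaccessible in $L$ [Sh]. The complexity cannot be lowered either. All $\Sigma^1_2$ relations can be uniformized by Kondô's theorem, and $\Sigma^1_3$–$\mathbb A$–absoluteness holds in the model by $(*)$. Theorem 3(iii) is a failure of the Ramsey uniformization principle of [ST].

By Shoenfield's theorem, it does not matter in which of our inner models $\psi$ is evaluated.

**Lemma 11.** *If $a$ is good and $x\in L[a]\setminus L$ is a real, there is $y$ such that $\psi(x,y)$ holds and $a\oplus y$ is good.*

*Proof.* Suppose $(a,x)$ is a counterexample, with $\lambda$ adequate for $a$. By $(\dagger)$ we may assume that $W_\lambda[a]$ and $L[K]$ are mutually generic over $W_\lambda$. Choose $g\in\Omega$ that is $\mathrm{Col}(\omega,\omega_2^L)$–generic over $L[K][a]$. Let $y\in L[t^x,g]$ code $(L_{\omega_2},t^x)$. Then $\psi(x,y)$ holds by Theorem 1(d).

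Let $U\supseteq\operatorname{supp}(a)\cup\{x\}$, and write $W_{\lambda,U}[a]=W_{\lambda,U}[H]$ with $H$ generic for a small p.o. By Lemma 6(i), $H$ is generic over $W_\lambda$. By mutual genericity it is generic over $L[K]$, and so over $L[K{\restriction}U]$. Since $t^x\in L[K{\restriction}U][x]$, the real $a\oplus y$ lies in the small extension $L[K{\restriction}U][H][g]$. Hence
$$\operatorname{supp}(a\oplus y)\subseteq\operatorname{supp}(a)\cup\{x\}.$$
The atoms of a measure coded in $L$ are constructible, so $a\oplus y$ is good. This is a contradiction. ∎

**Lemma 12.** *Let $a$ be good, and let $r,y$ lie in a small extension of $L[a]$. Suppose $r$ is Cohen or random over $L[a]$, or is Mathias over both $L[a]$ and $L$. Then $(r,y)\notin S$.*

*Proof.* As $r\notin L$, we must refute $\psi(r,y)$. Suppose it holds. Put $b=a\oplus r\oplus y$, so that $\mathcal U(b)=\mathcal U(a)$ by Lemma 7(i). Fix $\lambda$ adequate for $b$.

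The real $r$ is generic over $L$ for a p.o. of size at most $\omega_1^L$. By Theorem 1(a) it is generic over $W_\lambda$. Thus $K^\lambda$ is generic over $L[r]$, and $W_\lambda[r]$ has no reals outside $L[r]$.

For each $U\in\mathcal U(a)$, fix a small p.o. leading from $W_{\lambda,U}$ to $W_{\lambda,U}[b]$. Choose a successor level $\mu>\lambda$ above all their sizes. Then $\mu^+$ is regular in $W_\lambda[b]$. By the Löwenheim–Skolem theorem, $L_\kappa[b]\models\Theta(r,\omega)$. So there is an $r$–fresh set $c\subseteq\mu^+$ in $L[b]$.

We have $c\notin L[r]$. Otherwise the function sending $\xi$ to the next element of $c$ would be dominated by a constructible function, contrary to freshness.

On the other hand, $c\in W_{\lambda,U}[r]$ for every $U\in\mathcal U(a)$. Indeed, $c$ lies in an extension of this model by a p.o. of size at most $\mu$, and its proper initial segments lie in $L[r]$. Since $\mu^+$ remains regular, one condition in the generic decides unboundedly many of these segments.

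Now put
$$\mathcal F=\{U:\ c\in W_{\lambda,U}[r]\}.$$
By mutual genericity over $L[r]$, this is a filter. It omits $\emptyset$ and contains $\mathcal U(a)$. It is coded by a real of $W_\lambda[r]$, so it lies in $L[r]$. The leftmost point $x$ of $\bigcap\mathcal F$ therefore satisfies
$$x\in L[r]\cap\operatorname{supp}(a).$$
We show that this is impossible. Recall that $\operatorname{supp}(a)$ is closed and coded in $L[a]$.

If $r$ is random, then $x=f(r)$ for a Borel function $f$ coded in $L$. The support is null for the image of Lebesgue measure under $f$. So $r$ belongs to the null set $f^{-1}[\operatorname{supp}(a)]$, which is coded in $L[a]$, a contradiction.

If $r$ is Cohen, let $\tau\in L$ name $x$, and take a condition forcing $\tau\in\operatorname{supp}(a)$ over $L[a]$. Below it, choose in $L$ a descending sequence deciding longer and longer initial segments of $\tau$. Their union is a constructible point of $\operatorname{supp}(a)$, a contradiction.

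If $r$ is Mathias, let $\tau\in L$ name $x$. Take a condition $(s,A)$ in the generic over $L[a]$ that forces $\tau\in\operatorname{supp}(a)$. By pure decision, densely many $B\in L$ have the following property: there is $z\in L$ such that, for every $k$, some $(s,B\setminus n)$ forces $\tau{\restriction}k=z{\restriction}k$ over $L$. The real $r$ is almost contained in such a $B$.

For large $n$, the real $s\cup(r\setminus n)$ is Mathias over both models, and its generics contain $(s,A)$ and $(s,B\setminus n)$ respectively. So the values of $\tau$ at these reals lie in $\operatorname{supp}(a)$ and converge to $z$. Again the support has a constructible point, a contradiction. ∎

*Proof of Theorem 3.* We use $\mathcal N$. Clause (i) is Theorem 2. By Lemma 11 and density, all sections of $S$ are nonempty in $\mathcal N$.

Suppose $f\in\mathcal N$ uniformizes $S$ on a set $D$, and is definable from $a\in\Gamma$. If $D$ is not null, it contains a real $r$ random over $L[a]$. If it is not meager, it contains a real $r$ Cohen over $L[a]$. In both cases $f(r)\in L[a\oplus r]$ by (4), contradicting Lemma 12.

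For (iii), let $A\in\mathcal N$ be Mathias over $L$, and suppose $D=[B]^\omega$ with $B\subseteq A$. We may assume $B\in L[a]$. Choose $r\subseteq B$ Mathias over $L[a]$. It is also Mathias over $L$, and the same contradiction follows. ∎

*Proof of Theorem 4.* Let $V$ be obtained from $\mathcal N$ by adding a subset of $\omega_1$ with countable conditions. By $DC$ no reals are added, and the reals become wellordered. So $V\models ZFC$ and $L(\mathbb R)^V=\mathcal N$. This gives (i).

For (ii), choose $a\in\Gamma$ from which the given set is definable, and which codes the p.o. and the name. Let $Q$ be the algebra of Borel sets modulo the ideal, computed in $L[a]$. The reals that are not $Q$–generic over $L[a]$ are covered by the sets of that ideal coded in $L[a]$. There are countably many of these, and by [JS] they belong to the ideal in $V$. Now apply Lemma 8.

For (iii), the $\Sigma^1_4$ sentence
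$$\exists x\,\forall y\ (x,y)\notin S$$
is false in $V$. Let $\mathbb P$ be Souslin ccc, and suppose a condition forces that $\dot r$ is Cohen or random over $V$ and that $(\dot r,\dot y)\in S$. Choose $a\in\Gamma$ coding $\mathbb P$ and both names. A generic over $V$ restricts to a generic over $L[a]$. So some condition of the small p.o. $\mathbb P^{L[a]}$ forces over $L[a]$ that $\dot r$ is Cohen or random over $L[a]$ and that $(\dot r,\dot y)\in S$. A generic in $\Omega$ containing this condition contradicts Lemma 12. Hence the sentence holds in every $\mathbb P$–extension containing a Cohen or a random real over $V$.

For Mathias forcing, work below $(\emptyset,A)$, where $A$ is Mathias over $L$. Suppose some condition forces that the section of $S$ at the generic real $\dot m$ is nonempty. By properness, a stronger condition $(s,B)$ forces $(\dot m,f(\dot m))\in S$ for a Borel function $f$. Choose $a\in\Gamma$ coding $f$ and $B$, and shrink $B$ to a Mathias real over $L[a]$.

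The generic real is now Mathias over both $L[a]$ and $L$. So a condition of the Mathias forcing of $L[a]$ forces over $L[a]$ that $\dot m$ is Mathias over $L$ and that $(\dot m,f(\dot m))\in S$. This contradicts Lemma 12 as before. Thus $(\emptyset,A)$ forces the sentence, and by homogeneity every condition does. ∎

**Questions.** *1) (Feng, Magidor and Woodin [FMW]) If all projective sets are universally Baire, is $V$ projectively absolute?* Our model does not decide this, since it does not contain $0^\#$.

*2) Can the sets in Theorem 4 be made universally Baire for all ccc p.o.s?* The coding in § 1 uses the absence of inaccessibles below $\kappa$ in (3), so a version of it for larger $\kappa$ seems to be needed.
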